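\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cg}{\mathcal C_1}
\newcommand{\Ker}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\meet}{\tau_{\rm meet}}
\newcommand{\tmeet}{t_{\rm meet}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\coal}{T_{\rm coal}}
\newcommand{\cons}{T_{\rm cons}}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\PGW}{\mathrm{PGW}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\tv}{tv}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
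\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{Sharp meeting and coalescence asymptotics in the largest
component of the Erd\H{o}s--R\'enyi random graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koval, Peres and Trapman showed that two independent random walks on the
largest component of $G(n,p)$ need time of order $n$ to meet, from the
critical window up to constant mean degree. We prove that the expected
meeting time divided by $n$ converges in all three of their regimes. For
fixed mean degree $\lambda>1$ the limit is a constant $\theta(\lambda)$
given by a non-collision probability on a Galton--Watson tree. Throughout
the slightly supercritical regime it is one universal constant,
$\theta_*=\lim_{\lambda\downarrow1}\theta(\lambda)$. In the critical window
it is the mean meeting time of two diffusions on the continuum random graph,
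and this random variable tends to $\theta_*$ at the upper end of the window.
We also obtain the limit laws of the coalescence and voter consensus times.
\end{abstract}

\section{Main results}\label{sec:main}

Let $\Cg$ be the largest component of the Erd\H{o}s--R\'enyi graph $G(n,p)$.
Run two independent walks $X$ and $Y$ on $\Cg$, each jumping at rate $1$ to a
uniformly chosen neighbor. Their stationary law is
$\pi(x)=d(x)/(2|E(\Cg)|)$. Put
\[
 \meet=\inf\{t\ge0:X_t=Y_t\},\qquad
 M=\E_{\pi\otimes\pi}\meet,\qquad
 \tmeet=\max_{x,y}\E_{x,y}\meet .
\]
Probabilities and expectations carrying a starting point or starting law are
quenched, so $M$ and $\tmeet$ are functions of the random graph. The main
theorem of Koval, Peres and Trapman \cite[Theorem~1]{kpt} places both between
$cn$ and $Cn$. We identify their limits, using the following two objects.

For $\lambda>1$ let $\cT$ be a Galton--Watson tree with Poisson$(\lambda)$
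offspring, a $\PGW(\lambda)$ tree for short. Let $o$ be its root and $q$ its
extinction probability. Define
\begin{equation}\label{eq:theta}
 v(\lambda)=\lambda(1-q^2),\quad
 \kappa(\lambda)=\E\Bigl[d(o)\sum_{y\sim o}
       \Pbb^{\cT}_{o,y}(\meet=\infty)\Bigr],\quad
 \theta(\lambda)=\frac{v(\lambda)^2}{2\kappa(\lambda)} .
\end{equation}

For $p=n^{-1}+An^{-4/3}$, the component $\Cg$ with the metric $n^{-1/3}\Reff$
and the measure $n^{-2/3}d(\cdot)$ converges to a random compact space
$(\cM_A,R,m_A)$ that carries a canonical diffusion; see (C1) and (C2) in
Section~\ref{sec:notation}. Given this space, let $u(x,y)$ be the expected
first meeting time of two independent copies of the diffusion started at $x$
and $y$, and put
\[
 \Theta_A=\frac1{m_A(\cM_A)^2}\iint u\,dm_A\,dm_A,\qquad
 \Theta_A^{\max}=\sup_{x,y}u(x,y).
\]

\begin{theorem}[Main meeting-time limits]\label{thm:main}
For every $\lambda>1$ we have $0<\theta(\lambda)<\infty$, and the limit
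$\theta_*=\lim_{\lambda\downarrow1}\theta(\lambda)$ exists in $(0,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p=(1+\eps)/n$ with $\eps\to0$ and $\eps^3n\to\infty$, then
\[
 M/n\to\theta_*\quad\text{and}\quad\tmeet/n\to\theta_*
 \qquad\text{in probability}.
\]
\item If $p=\lambda/n$ with $\lambda>1$ fixed, then
\[
 M/n\to\theta(\lambda)\quad\text{and}\quad\tmeet/n\to\theta(\lambda)
 \qquad\text{in probability}.
\]
\item If $p=n^{-1}+An^{-4/3}$ with $A\in\mathbb R$ fixed, then
\begin{equation}\label{eq:critical}
 (M/n,\ \tmeet/n)\to(\Theta_A,\Theta_A^{\max})\qquad\text{in distribution},
\end{equation}
where $0<\Theta_A\le\Theta^{\max}_A<\infty$ almost surely. As $A\to\infty$,
both $\Theta_A$ and $\Theta_A^{\max}$ tend to $\theta_*$ in probability.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, with $\theta$ the limiting constant,
$\sup_{t\ge0}|\Pbb_{\pi\otimes\pi}(\meet>t\theta n)-e^{-t}|\to0$ in
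probability.
\end{theorem}

Let $\cons$ be the consensus time of the rate-one voter model on $\Cg$
started from distinct opinions. By duality it has the law of the time $\coal$
that coalescing walks, started at all vertices, need to merge into one.

\begin{corollary}[Voter consensus]\label{cor:voter}
The following statements hold for $\cons$ and for $\coal$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the regimes of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)},
with $\theta$ the limiting constant, $\E^{\Cg}\cons/n\to2\theta$ in
probability. The quenched law of $\cons/(\theta n)$ converges weakly, in
probability, to the law of $\sum_{j\ge2}E_j/\binom j2$, where the $E_j$ are
independent exponential variables of mean one.
\item In the critical window, start infinitely many independent stationary
diffusions on $\cM_A$, labelled $1,2,\dots$. When two surviving particles
meet, remove the one with the larger label. Let $T_A$ be the supremum of the
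removal times. The quenched law and mean of $\cons/n$ converge jointly in
distribution to the conditional law and mean of $T_A$ given $\cM_A$.
\end{enumerate}
\end{corollary}

Part (i) of the theorem says that the constant does not depend on how fast
$\eps$ tends to zero. The existence of $\theta_*$ is also a statement about
trees: $\kappa(1+\eps)\sim8\eps^2/\theta_*$. We do not obtain a closed form
for $\theta_*$ or a rate of convergence.

\section{Background}\label{sec:background}

The closest earlier work is \cite{kpt}, which finds the order of the meeting,
coalescence and consensus times in the same three regimes. Its main theorem
and its estimates on the kernel of the giant are inputs below. We also follow
it in working with electrical test functions on the contiguous models of
\cite{dklp,dlp-strict}.

Durrett \cite{durrett} predicted that on a rapidly mixing graph the meeting
time is $(\sum_x\pi(x)^2)^{-1}$ times a constant determined by the local
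geometry. Hermon, Li, Yao and Zhang \cite{hlyz} proved the analogue of
\eqref{eq:theta} for walks with unit edge rates on configuration models with
bounded degrees, all at least three. Their proof uses a bounded relaxation
time, which $\Cg$ does not have. Avena, Capannoli, Hazra and Quattropani
\cite{achq} found the constant for the directed configuration model. On
$G(n,p)$ with $np\gg\log n$, van Belle and Klimovsky \cite{vbk} proved a
central limit theorem for the expected meeting time of discrete-time walks.
Thus the form of Theorem~\ref{thm:main}(ii) is the expected one. Parts (i)
and (iii) require other methods, because bounded neighborhoods no longer
determine whether two nearby walks meet.

In the critical window, the scaling limit of the component is due to
Addario-Berry, Broutin and Goldschmidt \cite{abg}, and that of one walk to
Croydon \cite{croydon-er,croydon}. Noda \cite{noda-col} proved convergence of
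collision measures, which record the time two walks spend together, on
several critical graphs including $\Cg$. The first meeting time is not a
continuous function of the paths or of this measure. We supply the estimate
that is needed for it: walks that come close, at any location, meet soon
afterwards.

Oliveira \cite{oli-mf} gave conditions under which $\coal/M$ has Kingman's
limit law. They hold for fixed $\lambda$, where the new content of
Corollary~\ref{cor:voter} is the constant. They require
$\tmix\max_x\pi(x)\to0$, which fails when $\eps\ll n^{-1/4}$. Chen, Choi and
Cox \cite{ccc} obtained the Kingman limit for a fixed number of stationary
particles under weaker mixing conditions. To pass to all particles we remove
the mixing-time term from Oliveira's partial-coalescence bound
\cite[Theorem~1.2]{oli}. Density bounds of a similar kind, for symmetric jump
rates, appear in \cite{hlyz}.

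\section{Notation, conventions, and auxiliary model}\label{sec:notation}

The \emph{supercritical regimes} are those of Theorem~\ref{thm:main}(i) and
(ii). In both we write
\[
 \lambda=np=1+\eps,\qquad N=\eps^3n .
\]
Constants $c,C$ do not depend on $n$. They may depend on a fixed $\lambda$
unless they are called absolute. We write $X_n=O_\Pbb(a_n)$ if $X_n/a_n$ is
tight, and $X_n=o_\Pbb(a_n)$ if $X_n/a_n\to0$ in probability. Let $\thit$ be
the largest expected hitting time of a vertex, let $\tv(t)$ be the worst-case
total-variation distance to $\pi$ at time $t$, and let $\tmix$ be the first
time at which $\tv(t)\le1/4$.

\paragraph{Supercritical inputs.}
The following hold with high probability in both supercritical regimes.
\begin{enumerate}[label=(S\arabic*)]
\item $cn\le M\le\tmeet\le Cn$ with absolute constants
\cite[Theorem~1]{kpt}.
\item $2|E(\Cg)|=(1+o_\Pbb(1))v(\lambda)n$ and $|V(\Cg)|\asymp\eps n$; see
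\cite{dklp} and \cite[Chapter~2]{vdh}. Note that
$v(\lambda)=\E[d(o);|\cT|=\infty]$ and $v(1+\eps)\sim4\eps$ as $\eps\to0$.
\item $\tmix\le Cn(\log N)^2/N$ \cite{dlp,bkw}, and $\thit\le Cn\log N$. The
second bound follows from the commute identity and the diameter estimate
$O(\eps^{-1}\log N)$ of \cite{rw}.
\end{enumerate}

The auxiliary model of \cite[Theorem~2]{dklp} and
\cite[Theorem~1]{dlp-strict} starts from a random multigraph $\Ker$ of
minimum degree at least three, the \emph{kernel}. Put $\mu=\lambda q$, so
that $1-\mu\asymp\eps$. Each kernel edge $e$ becomes a path of length $L_e$,
independently, with $\Pbb(L_e=j)=(1-\mu)\mu^{j-1}$ for $j\ge1$. An
independent $\PGW(\mu)$ tree is then rooted at every vertex. Graph properties
that hold with high probability in this model do so for $\Cg$. In particular,
tightness of a graph parameter transfers from the model to $\Cg$. We use two
facts about $\Ker$. First,
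\begin{equation}\label{eq:kernel-moments}
 \sum_a d_\Ker(a)^{21}=O_\Pbb(N).
\end{equation}
This is \cite[Lemma~11]{kpt} when $\eps\to0$, and a Poisson moment bound when
$\lambda$ is fixed. Second, with high probability,
\begin{equation}\label{eq:kernel-gap}
 \sum_a d_\Ker(a)f(a)^2\le C\sum_{ab\in E(\Ker)}(f(a)-f(b))^2
 \quad\text{whenever }\sum_ad_\Ker(a)f(a)=0 ;
\end{equation}
see \cite[Lemma~10]{kpt}, which rests on \cite[Lemma~5.3]{bkw}.

\paragraph{Critical inputs.}
Let $p=n^{-1}+An^{-4/3}$ and $\ell=n^{1/3}$.
\begin{enumerate}[label=(C\arabic*)]
\item The variables $|V(\Cg)|/\ell^2$ and $\diam(\Cg)/\ell$ have positive
finite limits in law, and the surplus $|E(\Cg)|-|V(\Cg)|+1$ is tight
\cite{aldous-crit,abg}. The space $(V(\Cg),\ell^{-1}\Reff,\ell^{-2}d)$
converges in law, in the Gromov--Hausdorff--Prokhorov topology, to a compact
resistance metric space $(\cM_A,R,m_A)$ whose measure is finite, nonatomic
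and of full support; see \cite[Section~8.5]{noda-lt} and
\cite[Section~8]{croydon}.
\item Suppose that compact resistance metric spaces with finite measures of
full support lie isometrically in one compact space, and converge there to
another such space in the Hausdorff and Prokhorov distances. Then the
associated Markov processes, started at points $x_n\to x$, converge weakly in
the Skorokhod topology \cite[Theorem~1.2 and Section~7]{croydon}.
\end{enumerate}
The references for (C1) use counting measure, and $m_A$ is twice its limit.
To see this, move the two units of degree of each edge of a rooted spanning
tree to the endpoint farther from the root, and use tightness of the surplus.
The process associated with the finite space in (C1) is $(X_{nt})_{t\ge0}$.

\paragraph{Branching processes.}
The breadth-first tree of a vertex in $G(n,p)$ can be coupled to be a rooted
subtree of a $\PGW(a)$ tree whenever $a\ge-n\log(1-p)$. Let $Z_j$ be the size
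of generation $j$ in a $\PGW(a)$ tree and $\sigma_j=\Pbb(Z_j>0)$. Since
$\sigma_{j+1}=1-e^{-a\sigma_j}$ and $1-e^{-x}\le x/(1+x/2)$, we have
$1/\sigma_{j+1}\ge1/(a\sigma_j)+1/2$. Hence
\begin{equation}\label{eq:survival}
 \sigma_j\le2\Bigl(\sum_{i=0}^{j-1}a^{-i}\Bigr)^{-1}.
\end{equation}

\paragraph{Capacities.}
From here to the end of Section~\ref{sec:key} the walks are sped up by the
factor $\eps^{-3}$. Write $\tau=\eps^3\meet$ and $\widehat M=\eps^3M$. On a
finite connected multigraph $(V,E)$ put
\[
 m(x)=\eps^2d(x),\qquad \|f\|^2=\sum_xm(x)f(x)^2,\qquad
 \cD(f)=\eps^{-1}\sum_{xy\in E}(f(x)-f(y))^2 .
\]
The total mass of a measure $\nu$ is $|\nu|$. By (S1) and (S2), both $|m|$
and $\widehat M$ have order $N$ on $\Cg$. One walk has generator $-\Delta$,
where $\langle f,\Delta f\rangle_m=\cD(f)$. Let
$0=\gamma_1<\gamma_2\le\cdots$ be the eigenvalues of $\Delta$, with
orthonormal eigenfunctions $\phi_i$. The pair of walks has generator
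$-\Delta_2$, where $\Delta_2=\Delta\otimes I+I\otimes\Delta$ on
$L^2(m\otimes m)$.

Fix $s\in(0,1]$ and let $\zeta$ be an independent exponential time of rate
$s$. For $B\subseteq V$, the Dirichlet principle for the walk killed at
$\zeta$ reads
\begin{equation}\label{eq:cap}
 \cp_s(B):=\min\{s\|f\|^2+\cD(f):f|_B=1\}
 =s|m|\,\Pbb_\pi(X\text{ hits }B\text{ by time }\zeta).
\end{equation}
Similarly, let $\Cp_s(B)$ be the minimum of $\langle F,(s+\Delta_2)F\rangle$
over functions with $F(z,z)=1$ for $z\in B$. The minimizer $h_{s,B}(x,y)$ is
the probability that walks from $x$ and $y$ share a vertex of $B$ by time
$\zeta$. The function $(s+\Delta_2)h_{s,B}$ vanishes except at the points
$(z,z)$ with $z\in B$, where
\begin{equation}\label{eq:equilibrium}
 m(z)^2(s+\Delta_2)h_{s,B}(z,z)
 =s\eps^4d(z)^2+2\eps d(z)\sum_{y\sim z}\bigl(1-h_{s,B}(z,y)\bigr).
\end{equation}
These numbers add up to $\Cp_s(B)$. For $B=V$ we drop $B$ from the notation
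and call \eqref{eq:equilibrium} the \emph{equilibrium measure} $\omega_s(z)$.
Since $h_{s,B}\le h_s$, we have $\omega_s(B)\le\Cp_s(B)$. Taking
$F=f\otimes f$ then gives
\begin{equation}\label{eq:omega-cap}
 \omega_s(B)\le\cp_1(B)^2 .
\end{equation}
Put $H_s(x)=s\sum_ym(y)h_s(x,y)$. Summing the equation for $h_s$ over the
second coordinate gives
\begin{equation}\label{eq:H}
 (s+\Delta)H_s=s\,\omega_s/m,\qquad
 \sum_xm(x)H_s(x)=|\omega_s|=\Cp_s .
\end{equation}
For $\rho\ge1$, let $\mathcal L_x$ be the event that both walks stay within
graph distance $2\rho/\eps$ of $x$ up to time $\tau$. The bounded local
version of $H_s$ is
\[
 H_{s,\rho}(x)=\min\Bigl\{\rho,\ s\sum_ym(y)
      \Pbb_{x,y}(\tau\le\zeta,\ \mathcal L_x)\Bigr\}.
\]

The next lemma reduces the meeting time to an average of local quantities.
It is proved in Section~\ref{sec:key}.

\begin{lemma}[Localization of the meeting rate]\label{lem:key}
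In both supercritical regimes, for every $\eta>0$,
\begin{equation}\label{eq:key1}
 \lim_{s\downarrow0}\limsup_{n\to\infty}
 \Pbb\Bigl(\bigl|\Cp_s-|m|^2/\widehat M\bigr|>\eta N\Bigr)=0,
\end{equation}
and for every $s\in(0,1]$,
\begin{equation}\label{eq:key2}
 \lim_{\rho\to\infty}\limsup_{n\to\infty}
 \Pbb\Bigl(\Bigl|\Cp_s-\sum_xm(x)H_{s,\rho}(x)\Bigr|>\eta N\Bigr)=0 .
\end{equation}
\end{lemma}

Its deterministic ingredient is the following comparison.

\begin{lemma}[Meeting time and capacity]\label{lem:compare}
On a finite connected multigraph with at least two vertices,
\begin{equation}\label{eq:compare1}
 \Cp_s\ge\frac{|m|^2}{\widehat M+1/s}.
\end{equation}
If $0\le\nu\le\omega_s$ and $\int f^2d\nu\le\beta(\|f\|^2+\cD(f))$ for all
$f$, then
\begin{equation}\label{eq:compare2}
 |\nu|^2\le\frac{|m|^2}{\widehat M}
 \Bigl((1+\sqrt s)|\nu|+8\beta^2\sqrt s\sum_{i\ge2}\gamma_i^{-2}\Bigr).
\end{equation}
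\end{lemma}

\begin{proof}
The mean of $h_s$ under $\pi\otimes\pi$ is $a=\Cp_s/(s|m|^2)$. Its Dirichlet
form with respect to $\pi\otimes\pi$ is
$sa-s\E_{\pi\otimes\pi}h_s^2\le sa(1-a)$. By the extremal characterization of
hitting times (\cite[Proposition~3.41]{af}, \cite[Lemma~7]{kpt}),
$\widehat M$ is at least $(1-a)^2$ divided by this form. Thus
$\widehat M\ge(1-a)/(sa)$, which is \eqref{eq:compare1}.

The function $U(x,y)=\E_{x,y}\tau$ vanishes on the diagonal and satisfies
$\Delta_2U=1$ elsewhere, so $\langle U,\Delta_2U\rangle=|m|^2\widehat M$.
Expand the mean-zero function $\widehat M-U$ in the basis
$\phi_i\otimes\phi_j$ and integrate it over the diagonal against $\nu$. With
$\nu_{ij}=\int\phi_i\phi_j\,d\nu$, the Cauchy--Schwarz inequality gives
\[
 (\widehat M|\nu|)^2\le|m|^2\widehat M
 \sum_{(i,j)\ne(1,1)}\frac{\nu_{ij}^2}{\gamma_i+\gamma_j}.
\]
The terms with $\gamma_i+\gamma_j\ge\sqrt s$ contribute at most
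$(1+\sqrt s)\sum_{i,j}\nu_{ij}^2/(s+\gamma_i+\gamma_j)$. The last sum is the
$\nu$-integral of the $(s+\Delta_2)$-potential of $\nu$. Since
$\nu\le\omega_s$, this potential is at most $h_s\le1$, and the sum is at most
$|\nu|$.

By hypothesis, the matrix $(\nu_{ij})$ restricted to indices with eigenvalue
at most $1$ has operator norm at most $2\beta$. Each of its rows therefore
has squared length at most $4\beta^2$. By symmetry in $i$ and $j$, the
remaining terms contribute at most
\[
 8\beta^2\sum_{i\ge2:\,\gamma_i\le\sqrt s}\gamma_i^{-1}
 \le8\beta^2\sqrt s\sum_{i\ge2}\gamma_i^{-2}.\qedhere
\]
\end{proof}

\section{Proof roadmap}\label{sec:roadmap}

Section~\ref{sec:geometry} cuts the giant into about $N$ cells, typically of
diameter $\eps^{-1}$ and volume $\eps^{-2}$, and proves that
$\sum_{i\ge2}\gamma_i^{-2}=O_\Pbb(N)$. It also proves a law of large numbers
for balls of radius $O(\eps^{-1})$. In Section~\ref{sec:key} we discard the
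atypical cells, which carry little equilibrium measure.
Lemma~\ref{lem:compare} then shows that killing the walks on the time scale
$\eps^{-3}/s$ hardly changes the meeting rate when $s$ is small.

For fixed $\lambda$, local convergence now identifies the constant. For
$\eps\to0$ we obtain $M/n-\theta(1+\eps)\to0$, but $\theta(1+\eps)$ might
still oscillate. The critical window rules this out. There we prove
\eqref{eq:critical} directly, by a martingale argument over many scales. A
small $\eps$ lies in the window with parameter $A$ when
$n\approx(A/\eps)^3$. Hence, for large $A$, every limit point of
$\theta(1+\eps)$ is close to the same random variable $\Theta_A$, and there
can be only one limit point. These steps are in Section~\ref{sec:limits}.
Section~\ref{sec:coal} treats coalescence.

\section{Geometric input from the supercritical giant}\label{sec:geometry}

A \emph{cell decomposition} of a connected multigraph is a family of
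connected subgraphs $Q$ whose edge sets are nonempty and partition its edges.
For a cell $Q$ put
\[
 m_Q=2\eps^2|E(Q)|,\qquad \delta_Q=\eps\diam(Q),\qquad c_Q=\cp_1(V(Q)).
\]
The diameter is measured inside $Q$, and the capacity in the whole graph.

\begin{lemma}[Cells and small eigenvalues]\label{lem:cells}
In both supercritical regimes there are random variables $\Gamma=O_\Pbb(1)$
and cell decompositions of $\Cg$ such that
\begin{equation}\label{eq:cells}
 \sum_Q\bigl(1+\delta_Q^2+c_Q^4+m_Q^{-1/4}\bigr)
 +\sum_{i\ge2}\gamma_i^{-2}\le\Gamma N .
\end{equation}
\end{lemma}

\begin{proof}
The minimum of the left side over all decompositions is a graph parameter, so
we may work in the auxiliary model. Condition on a kernel satisfying
\eqref{eq:kernel-gap}; expectations below are conditional on it. Assign each
kernel vertex to one of its edges. The cell $Q_e$ consists of the path
replacing $e$, the trees at its interior vertices, and the trees at the
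kernel vertices assigned to $e$. Abbreviate $m_e=m_{Q_e}$ and $c_e=c_{Q_e}$.
Let $h_e$ be the greatest height of a tree in $Q_e$ and put
$w_e=\max\{m_e,\eps(L_e+2h_e)\}$. Then $w_e\ge\delta_{Q_e}$.

\emph{Step 1: sizes.} We claim that
\begin{equation}\label{eq:cell-moments}
 \E w_e^4\le C,\qquad \E m_e^{-1/4}\le C .
\end{equation}
For $1\le k\le4$ we have $\E L_e^k\le C\eps^{-k}$, and the size $T$ of a
$\PGW(\mu)$ tree satisfies $\E T^k\le C\eps^{1-2k}$ \cite[Lemma~8]{kpt}.
Expanding the fourth power of a sum of at most $L_e+1$ independent sizes
gives $\E m_e^4\le C$. By \eqref{eq:survival}, a tree has height at least
$t/\eps$ with probability at most $C\eps e^{-ct}$ for $t\ge1$. A union bound
gives $\Pbb(\eps h_e\ge t)\le Ce^{-ct}$, and the first bound follows.

Since $m_e\ge2\eps^2$, the second bound needs proof only when $\eps\to0$. By
Stirling's formula,
$\Pbb(T=k)=e^{-\mu k}(\mu k)^{k-1}/k!\ge ck^{-3/2}$ for $k\le4\eps^{-2}$.
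Hence $a:=\Pbb(T>t\eps^{-2})\ge c\eps t^{-1/2}$ for $\eps^2\le t\le1$, and
\[
 \Pbb(m_e\le t)\le\E(1-a)^{L_e-1}=\frac{1-\mu}{1-\mu+\mu a}
 \le\frac{1-\mu}{a}\le Ct^{1/2}.
\]
This proves \eqref{eq:cell-moments}.

\emph{Step 2: capacities.} Let $W(a)$ count the kernel walks of length five
from $a$. For $e=ab$ put $W_e=W(a)+W(b)$, and let $Z$ be the set of kernel
vertices at kernel distance at least five from $\{a,b\}$. Let $f$ be $1$ on
$Q_e$, $0$ on $Z$, and harmonic elsewhere. It vanishes on every cell with
both endpoints in $Z$. There are at most $2W_e$ other cells, and $\|f\|^2$ is
at most the sum of their masses.

If $Z$ is empty then $\cD(f)=0$. Otherwise, decompose the unit current from
$Q_e$ to $Z$ into self-avoiding paths that follow its direction. Group these
paths by the sequence $P$ of their first five kernel edges, and let $i_P$ be
the total weight of a group. Then $\sum_Pi_P=1$. With
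$L(P)=\sum_{e'\in P}L_{e'}$, the energy of the current satisfies
\[
 \frac1{\cD(f)}\ge\sum_P\eps L(P)\,i_P^2
 \ge\Bigl(\sum_P\frac1{\eps L(P)}\Bigr)^{-1},
\]
where the sums run over the at most $W_e$ self-avoiding five-edge kernel
paths from $a$ or $b$. Since $\Pbb(L_e=j)\le C\eps$, we have
$\E(\eps L_e)^{-4/5}\le C$. The inequality
$L(P)^5\ge\prod_{e'\in P}L_{e'}$ then gives $\E(\eps L(P))^{-4}\le C$. By
Minkowski's inequality, $\E c_e^4\le CW_e^4$.

If $(S_i)$ is discrete-time simple random walk on $\Ker$, then
$W(a)=\E_a\prod_{i=0}^4d_\Ker(S_i)$. Hence
$W(a)^4\le\frac15\sum_{i=0}^4\E_ad_\Ker(S_i)^{20}$. The measure $d_\Ker$ is
invariant for this walk, so
\[
 \sum_eW_e^4\le8\sum_ad_\Ker(a)W(a)^4\le8\sum_ad_\Ker(a)^{21}.
\]

\emph{Step 3: eigenvalues.} Write an arbitrary function as
$f=f_0+\sum_ef_e$. Here $f_0$ agrees with $f$ on the kernel, is linear along
each path and is constant on each tree, while $f_e$ is supported on the
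non-kernel vertices of $Q_e$. Since $f_0$ is harmonic off the kernel,
$\cD(f)=\cD(f_0)+\sum_e\cD(f_e)$.

Consider $\Delta$ on the non-kernel vertices of $Q_e$, with zero boundary
values. The trace of its inverse is
$\sum_xm(x)\,\eps\Reff(x,V(\Ker))\le w_e^2$. For $K>0$ it therefore has at
most $(w_e/K)^2\one_{\{w_e>K\}}$ eigenvalues below $K^{-2}$. Require each
$f_e$ to be orthogonal to the corresponding eigenfunctions, so that
$\|f_e\|^2\le K^2\cD(f_e)$. Require also that $\sum_ad_\Ker(a)f(a)=0$, and
that $f$ vanish at both ends of every $e$ with $w_e>K$. Then
\eqref{eq:kernel-gap} gives
\[
 \|f_0\|^2\le K\sum_ad_\Ker(a)f(a)^2
 \le CK^2\sum_{e=ab}\frac{(f(a)-f(b))^2}{\eps L_e}=CK^2\cD(f_0).
\]
Thus $\|f\|^2\le C'K^2\cD(f)$ on a subspace of codimension at most
$1+3\sum_e(w_e/K)^2\one_{\{w_e>K\}}$. By the min--max principle,
\[
 \#\{i\ge2:\gamma_i^{-1}>C'K^2\}\le3\sum_e(w_e/K)^2\one_{\{w_e>K\}} .
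\]
Integrating against $K^3\,dK$ over $(0,\infty)$ gives
$\sum_{i\ge2}\gamma_i^{-2}\le C\sum_ew_e^4$.

By the three steps, the left side of \eqref{eq:cells} has conditional mean at
most $C\sum_ad_\Ker(a)^{21}$. Now apply \eqref{eq:kernel-moments} and
Markov's inequality.
\end{proof}

Let $B_r(x)$ be the graph rooted at $x$ formed by the vertices within
distance $r$ of $x$ and the edges with an endpoint at distance less than $r$.

\begin{lemma}[Law of large numbers for large balls]\label{lem:lln}
Let $\eps\to0$ and $N\to\infty$, fix $K_0>0$, and put
$r=\lceil K_0/\eps\rceil$. For any $[0,1]$-valued isomorphism-invariant
functions $\varphi=\varphi_n$ of rooted graphs,
\[
 \sum_{x\in\Cg}\pi(x)\varphi(B_r(x))
 -\frac{\E[d(o)\varphi(B_r(o));\,|\cT|=\infty]}{v(\lambda)}
 \to0\qquad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. For $a>1$, a $\PGW(a)$ tree conditioned to be finite is
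dominated by a $\PGW(1)$ tree. By \eqref{eq:survival} and a union bound over
the children of the root,
\begin{equation}\label{eq:finite-tall}
 0\le\E_{\PGW(a)}[d(o);Z_r>0]-v(a)\le\frac4{r-1}\le\eta\eps .
\end{equation}
For the last inequality we enlarge $K_0$. This is allowed because a function
of a ball is also a function of every larger ball.

Call a rooted graph \emph{regular} if it is a tree of height $r$ with at most
$K\eps^{-2}$ vertices, at most $K\eps^{-1}$ vertices at depth $r$, and root
degree at most $K$. In $\cT$ we have $\E[d(o)Z_j]\le C$ for $j\le r$, and
\[
 \E[d(o);\,d(o)>K,\,Z_r>0]\le\sigma_{r-1}\E[d(o)^2;d(o)>K]\le C\eps/K,
\]
with $C$ depending on $K_0$. By Markov's inequality we can fix $K$ so that
\begin{equation}\label{eq:irregular}
 \E[d(o);\,Z_r>0,\ B_r(o)\text{ is not regular}]\le\eta\eps .
\end{equation}

Take $j\in\{1,2\}$ regular trees. Suppose they have $k$ vertices in total, of
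which $i$ have depth less than $r$. Let $g$ be the product of the orders of
their rooted automorphism groups. The balls around $j$ given vertices of
$G(n,p)$ are disjoint and isomorphic to these trees with probability
\[
 g^{-1}(n-j)(n-j-1)\cdots(n-k+1)\;p^{k-j}(1-p)^{in-i(i+1)/2-(k-j)} .
\]
For $j$ independent copies of $\cT$ the corresponding probability is
$g^{-1}\lambda^{k-j}e^{-\lambda i}$. The logarithm of the ratio equals
\[
 \frac{\lambda i^2-k^2}{2n}+O\Bigl(\frac kn+\frac{k^3}{n^2}\Bigr)
 =O\Bigl(\frac{\eps k^2+k(k-i)+k}{n}+\frac{k^3}{n^2}\Bigr)=O(1/N),
\]
uniformly over regular trees. Counting paths shows that the expected number
of pairs of vertices within distance $2r$ is $O(n/\eps)=o((\eps n)^2)$.

Let $S(\varphi)$ be the sum of $d(x)\varphi(B_r(x))$ over all $x\in[n]$ with
$B_r(x)$ regular. Its terms are at most $K$. The preceding estimates give
\begin{equation}\label{eq:S}
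\begin{aligned}
 \E S(\varphi)&=n\,\E[d(o)\varphi(B_r(o));B_r(o)\text{ regular}]+o(\eps n),\\
 \operatorname{Var}S(\varphi)&=o((\eps n)^2).
\end{aligned}
\end{equation}
By \eqref{eq:finite-tall} and \eqref{eq:irregular}, replacing regularity by
the event $|\cT|=\infty$ changes the tree expectation by at most $2\eta\eps$.

It remains to compare $S(\varphi)$ with the sum over $\Cg$. Let $U$ be the
sum of $d(x)$ over all $x\in[n]$ that have some vertex at distance exactly
$r$. Then $U\ge S(1)$. Use domination with $a=-n\log(1-p)$, for which
$v(a)=v(\lambda)+o(\eps)$. Together with
\eqref{eq:finite-tall}--\eqref{eq:S} it gives
$\E[U-S(1)]\le(2\eta+o(1))\eps n$. With high probability every vertex of
$\Cg$ is counted in $U$, since otherwise $\Cg$ would contain order
$(\eps n)^2$ pairs within distance $2r$. On that event, by (S2),
\begin{align*}
 \Bigl|\sum_{x\in\Cg}d(x)\varphi(B_r(x))-S(\varphi)\Bigr|
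 &\le(U-S(1))+(U-2|E(\Cg)|)\\
 &\le2(U-S(1))+(\eta+o_\Pbb(1))\eps n .
\end{align*}
Apply Markov's inequality, divide by $2|E(\Cg)|$, and let $\eta\downarrow0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Take the decomposition of Lemma~\ref{lem:cells}, and let $K\ge1$. Call a cell
\emph{good} if $\delta_Q$, $c_Q^2$ and $1/m_Q$ are all at most $K$. By
\eqref{eq:cells}, at most $\Gamma NK^{-1/4}$ cells are not good. Let $\nu$ be
the restriction of $\omega_s$ to the vertices of good cells. From
\eqref{eq:omega-cap} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:discard}
 |\omega_s|\le\Gamma N,\qquad
 |\omega_s-\nu|\le\sum_{Q\text{ not good}}c_Q^2\le\Gamma NK^{-1/8}.
\end{equation}
Let $\|f\|_Q^2$ and $\cD_Q(f)$ be computed from the edges and degrees of $Q$
alone. They add up over the cells to $\|f\|^2$ and $\cD(f)$. For
$x,y\in V(Q)$ we have $f(x)^2\le2f(y)^2+2\delta_Q\cD_Q(f)$. Averaging over
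$y$ gives $\max_Qf^2\le2K(\|f\|_Q^2+\cD_Q(f))$ for good $Q$. Since
$\omega_s(V(Q))\le K$ for such cells,
\begin{equation}\label{eq:trace}
 \int f^2d\nu\le2K^2(\|f\|^2+\cD(f)).
\end{equation}

\subsection*{Localization in time}

Put $C_0=|m|^2/\widehat M$, which has order $N$ with high probability. Since
$\widehat M\to\infty$ in probability, \eqref{eq:compare1} gives
$\Cp_s\ge(1-o_\Pbb(1))C_0$ for fixed $s$. In the other direction, take
$K=s^{-1/16}$. By \eqref{eq:compare2}, \eqref{eq:cells} and \eqref{eq:trace},
\[
 |\nu|^2\le C_0\bigl((1+\sqrt s)|\nu|+32s^{1/4}\Gamma N\bigr).
\]
Solving this inequality and using \eqref{eq:discard}, we get
\[
 \Cp_s\le(1+\sqrt s)C_0+(32C_0\Gamma N)^{1/2}s^{1/8}+\Gamma Ns^{1/128}.
\]
As $\Gamma$ is tight, \eqref{eq:key1} follows.

\subsection*{Localization in space}

Now take $K=\rho^{1/8}$. Let $\chi$ be the first time at which the range of
$X$ has diameter greater than $\rho/\eps$. If neither range exceeds this
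diameter by time $\tau$, then $\mathcal L_x$ occurs. By symmetry between the
two walks,
\begin{equation}\label{eq:two-errors}
 0\le\Cp_s-\sum_xm(x)H_{s,\rho}(x)\le2I_1+I_2,
\end{equation}
where
\[
 I_1=s\sum_{x,y}m(x)m(y)\Pbb_{x,y}(\chi\le\tau\le\zeta),\qquad
 I_2=\sum_xm(x)(H_s(x)-\rho)_+ .
\]

To bound $I_1$, apply the strong Markov property at $\chi$. The walk $Y$ is
independent of $X$ and preserves $m$. Using this, then \eqref{eq:H}, and
finally time reversal on $[0,\zeta]$, we obtain
\begin{align*}
 I_1&\le\sum_xm(x)\E_x[H_s(X_\chi);\chi\le\zeta]\\
 &=\sum_xm(x)\E_x[(\omega_s/m)(X_\zeta);\chi\le\zeta]
 =\sum_z\omega_s(z)\Pbb_z(\chi\le\zeta).
\end{align*}
The diameter of the range is at most the sum of the diameters of the cells it
touches. By Markov's inequality, \eqref{eq:cap} and \eqref{eq:cells},
\[
 s|m|\,\Pbb_\pi(\chi\le\zeta)\le\rho^{-1}\sum_Q\delta_Q\cp_s(V(Q))
 \le\rho^{-1}\sum_Q\delta_Qc_Q\le\Gamma N/\rho .
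\]
Let $B=\{z:\Pbb_z(\chi\le\zeta)\ge\rho^{-1/2}\}$. A walk that hits $B$ by
time $\zeta$ has $\chi\le\zeta$ with conditional probability at least
$\rho^{-1/2}$. Hence $\cp_s(B)\le\Gamma N\rho^{-1/2}$ by \eqref{eq:cap}. Also
$\nu(B)\le2K^2\cp_1(B)\le2K^2\cp_s(B)/s$ by \eqref{eq:trace}. Therefore
\[
 I_1\le|\omega_s-\nu|+\nu(B)+\rho^{-1/2}|\nu|
 \le\Gamma N\bigl(K^{-1/8}+2K^2s^{-1}\rho^{-1/2}+\rho^{-1/2}\bigr).
\]

To bound $I_2$, let $G$ solve $(s+\Delta)G=s\nu/m$. Then $0\le G\le H_s$ and
$\sum_xm(x)(H_s-G)(x)=|\omega_s-\nu|$. By \eqref{eq:trace},
\[
 s(\|G\|^2+\cD(G))\le s\|G\|^2+\cD(G)=s\int G\,d\nu
 \le s\bigl(2K^2|\nu|(\|G\|^2+\cD(G))\bigr)^{1/2}.
\]
Thus $\|G\|^2\le2K^2\Gamma N$, and
\[
 I_2\le|\omega_s-\nu|+\|G\|^2/\rho\le\Gamma N(K^{-1/8}+2K^2/\rho).
\]
The right side of \eqref{eq:two-errors} is therefore at most
$C\Gamma Ns^{-1}\rho^{-1/64}$. This proves \eqref{eq:key2} and
Lemma~\ref{lem:key}.\qed

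\section{Proofs of the meeting-time limits}\label{sec:limits}

The walks again have jump rate one. We first reduce the supercritical
assertions to the convergence of $M/n$. For every $t$, the Markov property
gives $\tmeet\le t+M+2\tv(t)\tmeet$. With $t=nN^{-1/2}$, (S1) and (S3) yield
\begin{equation}\label{eq:worst}
 \tmeet=(1+o_\Pbb(1))M .
\end{equation}
The pair of walks has the same relaxation time $t_{\rm rel}\le C\tmix$ as one
walk. The Aldous--Brown estimate \cite[Proposition~3.23]{af} gives, with high
probability,
\begin{equation}\label{eq:exponential}
 \sup_{t\ge0}\bigl|\Pbb_{\pi\otimes\pi}(\meet>t)-e^{-t/M}\bigr|
 \le\frac{t_{\rm rel}}M\le\frac{C(\log N)^2}N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Fix $s$. As $\eps$ is fixed, the number of jumps made by the pair before
$\zeta$ has a geometric law that does not depend on the graph. By
\eqref{eq:equilibrium}, $\omega_s(z)$ is therefore a continuous function of
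the rooted graph in the local topology. It is at most $Cd(z)^2$, and the
third moments of the degrees are bounded. Local convergence in probability of
the giant \cite[Chapter~2]{vdh} gives
\[
 \frac{\Cp_s}n\to
 \E\Bigl[s\eps^4d(o)^2+2\eps d(o)\sum_{y\sim o}
   \Pbb^{\cT}_{o,y}(\eps^3\meet>\zeta);\ |\cT|=\infty\Bigr]
\]
in probability. Two walks on a finite tree meet almost surely, so the right
side tends to $2\eps\kappa(\lambda)$ as $s\downarrow0$. By \eqref{eq:key1}
and (S2),
\[
 \frac{|m|^2}{n\widehat M}=(1+o_\Pbb(1))\frac{\eps v(\lambda)^2n}M
 \to2\eps\kappa(\lambda)
\]
in probability. With (S1), this shows that $\kappa(\lambda)>0$, that
$M/n\to\theta(\lambda)$, and that $c\le\theta(\lambda)\le C$ with absolute
constants.
\end{proof}

\begin{lemma}[Slightly supercritical comparison]\label{lem:track}
If $\eps\to0$ and $\eps^3n\to\infty$, then $M/n-\theta(1+\eps)$ and
$\tmeet/n-\theta(1+\eps)$ tend to zero in probability.
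\end{lemma}

\begin{proof}
The function $H_{s,\rho}(x)$ is bounded by $\rho$ and is determined by $\eps$
and $B_{\lceil3\rho/\eps\rceil}(x)$. By Lemma~\ref{lem:lln}, its
$\pi$-average is $b_{s,\rho}(\eps)+o_\Pbb(1)$, where $b_{s,\rho}(\eps)$ is an
expectation over $\cT$ that does not involve $n$. Also
$|m|=(4+o_\Pbb(1))N$, so $|m|/\widehat M=(4+o_\Pbb(1))n/M$.
Lemma~\ref{lem:key} gives, for every $\eta>0$,
\begin{equation}\label{eq:b}
 \lim_{s\downarrow0}\limsup_{\rho\to\infty}\limsup_{n\to\infty}
 \Pbb\bigl(|4n/M-b_{s,\rho}(\eps)|>\eta\bigr)=0 .
\end{equation}
By Theorem~\ref{thm:main}(ii) we can choose strictly increasing integers
$n'=n'(n)\ge n$ so large that the stationary meeting time $M'$ for
$G(n',(1+\eps(n))/n')$ satisfies $M'/n'-\theta(1+\eps(n))\to0$ in
probability. These graphs form a subsequence of a slightly supercritical
sequence. Hence \eqref{eq:b} also holds for $4n'/M'$, with the same numbers
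$b_{s,\rho}(\eps(n))$. It follows that $n/M-1/\theta(1+\eps)\to0$ in
probability. Now use (S1) and \eqref{eq:worst}.
\end{proof}

We turn to the critical window, where $\ell=n^{1/3}$. The next proof uses two
known devices. The first bounds the resistance to a sphere by a covering
number, as in \cite[Lemma~4.1]{kumagai}. The second evaluates a one-walk
potential along the pair of walks, as in \cite{aldous-meet,ctw}.

\begin{lemma}[Nearby walks meet quickly]\label{lem:near}
In the critical window put
\[
 \Omega_n(\delta)=n^{-1}\max\{\E_{x,y}\meet:\Reff(x,y)\le\delta\ell\}.
\]
For every $\eta>0$ there is $\delta>0$ such that
$\limsup_n\Pbb(\Omega_n(\delta)>\eta)\le\eta$.
\end{lemma}

\begin{proof}
By (C1), choose an integer $D>|A|$ such that, for large $n$ and with
probability at least $1-\eta/2$, the surplus of $\Cg$ is less than $D$ and
\begin{equation}\label{eq:D}
 |V(\Cg)|\ge\ell^2/D,\qquad |E(\Cg)|\le D\ell^2,\qquad
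 \ell/D\le\diam(\Cg)\le D\ell .
\end{equation}
Call this event $\mathcal G$. Constants below may depend on $D$. Removing a
minimal cutset leaves two components, so on $\mathcal G$ every minimal cutset
has at most $D$ edges. There are $\dist(x,y)$ disjoint minimal cutsets
between $x$ and $y$, and the Nash--Williams inequality gives
\begin{equation}\label{eq:NW}
 \dist(x,y)/D\le\Reff(x,y)\le\dist(x,y).
\end{equation}
For $j\ge2$ put $b_j=\lceil\ell/(j!)^2\rceil$ and $r_j=16Db_j$.

\emph{Step 1: covering balls.} Let $1\le b\le\ell$ be an integer. In a rooted
tree, mark every vertex whose depth is a multiple of $b$ and which has a
descendant $b$ generations below it. For a vertex $w$ whose depth is a
multiple of $b$, let $Y_b(w)$ count the marked vertices among $w$ and its
descendants in the next $32Db$ generations. We claim that in a $\PGW(a)$ tree
with $a=1+2D/\ell$,
\begin{equation}\label{eq:marks}
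 \Pbb(Y_b(o)\ge k)\le Cb^{-1}e^{-ck}\qquad(k\ge1).
\end{equation}
Given $Z_{ib}$, the number $Y^{(i)}$ of marks at depth $ib$ is binomial with
success probability $\sigma_b$, and $\sigma_b\le C/b$ by \eqref{eq:survival}.
Thus $\log\E e^{tY^{(i)}}\le\psi_{ib}$, where $\psi_0=(e^t-1)\sigma_b$ and
$\psi_{h+1}=a(e^{\psi_h}-1)$. As long as $\psi_h\le1/b$, we have
$\psi_{h+1}\le(1+2D/b)(1+1/b)\psi_h$. For a small $t=t(D)>0$, induction gives
$\psi_h\le1/b$ for all $h\le32Db$. Hence $\E[e^{tY^{(i)}}-1]\le2/b$ for
$i\le32D$. Markov's inequality and a union bound prove \eqref{eq:marks}.

Put $k_j=(5/c)j\log j$, with $c\le1$ as in \eqref{eq:marks}. Given $j_0$,
call $x\in[n]$ \emph{bad} if, for some $j\ge j_0$, its breadth-first tree has
a vertex $w$ of depth at most $D\ell$ with $Y_{b_j}(w)\ge k_j$. In the
dominating $\PGW(a)$ tree, the expected number of vertices whose depth is a
multiple of $b_j$ and at most $D\ell$ is at most $C\ell/b_j$. So the expected
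number of bad vertices is at most
\[
 Cn\sum_{j\ge j_0}\ell b_j^{-2}j^{-5j}\le C\ell^2\sum_{j\ge j_0}j^{-j}.
\]
For large $j_0$, with probability at least $1-\eta/2$ there are fewer than
$\ell^2/D$ bad vertices. Work from now on on this event and $\mathcal G$.
Some vertex of $\Cg$ is not bad. Let $T$ be its breadth-first tree, which
spans $\Cg$.

Fix $j\ge j_0$, write $b=b_j$, and consider the $T$-ball of radius $r_j$
around a vertex $z$ of depth $|z|$. Let $w$ be the ancestor of $z$ at depth
$b\max\{0,\lfloor|z|/b\rfloor-16D-1\}$. A vertex $y$ in this ball either has
depth less than $b$, or is within distance $2b$ of its ancestor at depth
$b(\lfloor|y|/b\rfloor-1)$. That ancestor is marked and is counted in
$Y_b(w)$. So the $T$-ball is covered by at most $1+k_j$ sets of diameter at
most $4b_j=r_j/(4D)$. A ball in $\Cg$ lies in the union of the $T$-balls of
the same radius around its center and around the endpoints of the edges
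outside $T$. Consequently, \emph{every} ball of radius $r_j$ in $\Cg$ is
covered by at most $Cj\log j$ sets of diameter at most $r_j/(4D)$.

\emph{Step 2: resistance to a sphere.} Fix $x\in\Cg$ and let
$\partial_j=\{y:\dist(x,y)=r_j\}$. By \eqref{eq:D}, this set is nonempty when
$j_0$ and $n$ are large. Choose a point $y_i\in\partial_j$ in each covering
set that meets $\partial_j$. Let $f_i$ be the voltage equal to $1$ at $x$ and
$0$ at $y_i$. Its energy $\sum_{ab\in E}(f_i(a)-f_i(b))^2$ is at most $D/r_j$
by \eqref{eq:NW}. On the covering set of $y_i$ we therefore have
$f_i^2\le(r_j/(4D))(D/r_j)=1/4$. The function $\min_i(2f_i-1)_+$ is $1$ at
$x$ and $0$ on $\partial_j$. Its energy is at most four times the sum of the
energies of the $f_i$. Thus, for some $c_1=c_1(D)>0$,
\begin{equation}\label{eq:sphere}
 \Reff(x,\partial_j)\ge\frac{c_1r_j}{j\log j}\qquad(j\ge j_0).
\end{equation}

\emph{Step 3: meeting.} Let $g(a,b)$ be the expected time that a walk from
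$a$ spends at $b$ before hitting $\partial_j$, divided by $d(b)$. This
function is symmetric. In each variable it is the voltage of a unit current,
so it changes by at most $1$ across an edge. Inside the sphere,
$g(z,z)=\Reff(z,\partial_j)\le2r_j$. Off the diagonal and off $\partial_j$,
$g$ is harmonic in each variable. Hence $g(X_t,Y_t)$ is a martingale until
the walks meet or one of them hits $\partial_j$, where $g$ vanishes.

Fix $J>j_0$. For large $n$ we have $r_{j+1}\le2j^{-2}r_j$ for
$j_0\le j\le J$. If both walks start within distance $r_{j+1}$ of $x$, then
$g(X_0,Y_0)\ge g(x,x)-2r_{j+1}$. By optional stopping and \eqref{eq:sphere},
they meet before either hits $\partial_j$ with probability at least
\[
 \frac{g(x,x)-2r_{j+1}}{2r_j}\ge\frac{c_1}{4j\log j},
\]
provided $j_0$ is large.

Now let $\dist(x,y)\le r_{J+1}$ and apply this bound for
$j=J,J-1,\dots,j_0$, restarting each time one of the walks first reaches the
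next sphere. By the commute identity, $X$ hits $\partial_{j_0}$ in expected
time at most $2D\ell^2r_{j_0}$. Also $\tmeet\le\thit\le2D^2n$ by
\cite[Proposition~14.5]{af} and \eqref{eq:D}. Therefore
\[
 \E_{x,y}\meet\le2D\ell^2r_{j_0}
 +2D^2n\prod_{j=j_0}^J\Bigl(1-\frac{c_1}{4j\log j}\Bigr).
\]
Choose $j_0$ so that the first term is at most $\eta n/2$ for large $n$.
Since $\sum_j1/(j\log j)=\infty$, we can then choose $J$ so that the second
term is at most $\eta n/2$. By \eqref{eq:NW}, the lemma holds with
$\delta=((J+1)!)^{-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:critical}]
By Skorokhod's representation theorem, assume that the convergence in (C1) is
almost sure. Fix a realization and embed the spaces as in (C2). The jumps of
the rescaled walks have size at most $1/\ell$. So the limit process has
continuous paths, and the convergence in (C2) is locally uniform.

Let $\tau_n=\meet/n$, and let $\tau_n^\delta\le\tau_n$ be the first $t$ with
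$\Reff(X_{nt},Y_{nt})\le\delta\ell$. Write $u_n(x,y)$ and $u_n^\delta(x,y)$
for their means. By the strong Markov property,
\begin{equation}\label{eq:sandwich}
 u_n^\delta\le u_n\le u_n^\delta+\Omega_n(\delta).
\end{equation}
The rescaled masses and resistance diameters converge, so
$\tmeet/n\le\thit/n$ is bounded along the sequence. Hence $\tau_n$ has
exponential tails, uniformly in $n$ and in the starting points.

Let $x_n\to x$ and $y_n\to y$, and couple the pairs of walks to converge
almost surely to a pair of diffusions. Let $\tau_\infty$ be the first meeting
time of the diffusions. They coincide at every finite limit point of
$\tau_n$, so $\liminf\tau_n\ge\tau_\infty$. If $\tau_\infty<\infty$, the
rescaled walks are eventually within $\delta$ at that time, so
$\limsup\tau_n^\delta\le\tau_\infty$. Fatou's lemma and uniform integrability
give
\[
 \limsup_nu_n^\delta(x_n,y_n)\le u(x,y)\le\liminf_nu_n(x_n,y_n)<\infty .
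\]
Apply this to stationary starting points, coupled to converge almost surely.
With \eqref{eq:sandwich} we get
\[
 \Theta_A-o(1)\le M/n\le\Theta_A+\Omega_n(\delta)+o(1).
\]
The same bounds hold for $\tmeet/n$ and $\Theta_A^{\max}$. For the lower
bound, approximate an arbitrary pair $(x,y)$. For the upper bound, take
convergent subsequences of maximizers of $u_n^\delta$. By
Lemma~\ref{lem:near}, \eqref{eq:critical} holds in probability under this
coupling. Positivity of $\Theta_A$ follows from \cite[Theorem~1(iii)]{kpt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and of the rest of
\textup{(iii)}]
For $A>0$ and small $\eps>0$, consider $G(n,(1+\eps)/n)$ with
$n=\lceil(A/\eps)^3\rceil$, and put
\[
 \Xi(A,\eps)=|M/n-\theta(1+\eps)|+|\tmeet/n-\theta(1+\eps)| .
\]
For every $\eta>0$ there is $A_0$ such that
\begin{equation}\label{eq:diagonal}
 \limsup_{\eps\downarrow0}\Pbb(\Xi(A,\eps)>\eta)\le\eta
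 \qquad\text{for all }A\ge A_0 .
\end{equation}
Otherwise there would be $A_k\to\infty$ and $\eps_k\to0$, with the
corresponding $n_k$ strictly increasing, along which this probability exceeds
$\eta$. Since $\eps_k^3n_k\to\infty$, that contradicts Lemma~\ref{lem:track}.

For fixed $A$, the edge probability $(1+\eps)/n$ differs from
$n^{-1}+An^{-4/3}$ by $O(n^{-7/3})$. The two random graphs can thus be
coupled to agree with probability tending to one, so \eqref{eq:critical}
applies as $\eps\downarrow0$. Let $\alpha$ be any limit point of
$\theta(1+\eps)$ as $\eps\downarrow0$; recall that $c\le\theta\le C$. Passing
to the limit in \eqref{eq:diagonal} along a sequence that realizes $\alpha$
gives
\[
 \Pbb\bigl(|\Theta_A-\alpha|+|\Theta_A^{\max}-\alpha|>\eta\bigr)\le\eta
 \qquad(A\ge A_0).
\]
So $\Theta_A$ and $\Theta_A^{\max}$ tend to $\alpha$ in probability as
$A\to\infty$. Their laws do not depend on the choice of $\alpha$, so the
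limit point is unique. This proves that $\theta_*$ exists and completes
(iii). Part (i) follows from Lemma~\ref{lem:track}, and the last assertion of
the theorem from \eqref{eq:exponential}.
\end{proof}

\section{Coalescence time limits: Proof of Corollary~\ref{cor:voter}}
\label{sec:coal}

The two lemmas of this section hold on every finite connected graph with at
least two vertices. Write $h=\thit$ and $p_t(x,y)=\Pbb_x(X_t=y)/\pi(y)$. The
integral $\int_0^\infty(p_t(x,x)-1)\,dt$ is the mean hitting time of $x$ from
stationarity. With the spectral representation this gives
\begin{equation}\label{eq:heat}
 \int_0^tp_u(x,x)\,du\le t+h,\qquad
 p_t(x,y)\le\frac{p_t(x,x)+p_t(y,y)}2\le1+\frac ht .
\end{equation}
Let $C_k$ be the first time at which at most $k$ coalescing particles remain.
The use of immortal particles in the next proof comes from \cite{oli,kms}.

\begin{lemma}[Partial coalescence]\label{lem:partial}
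For every initial configuration and every $k\ge1$, we have $\E C_k\le Ch/k$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Start from a set $S$ of $k\ge128$ vertices, and put $t=128h/k\le h$. Let $Y$
be a walk started uniformly on $S$, and let $f_u(x)=\Pbb(Y_u=x)/\pi(x)$. For
a path $z$, let $I=\{u\le t:f_u(z_u)\ge1/4\}$, and call $z$ \emph{typical} if
$I$ has Lebesgue measure at least $t/2$. Since $\Pbb(f_u(Y_u)<1/4)\le1/4$,
the path of $Y$ is typical with probability at least $1/2$.

Fix a typical path $z$ and let
$L=\int_I\one_{\{Y_u=z_u\}}\Pbb(Y_u=z_u)^{-1}\,du$. Then $\E L\ge t/2$, and
by \eqref{eq:heat},
\[
 \E L^2\le8\iint_{0<v<u<t}p_{u-v}(z_v,z_u)\,dv\,du\le8t(t+h)\le16th .
\]
Hence $\Pbb(L>0)\ge t/(64h)=2/k$. It follows that
$\sum_{y\in S\setminus\{z_0\}}\Pbb_y(Y\text{ meets }z\text{ by time }t)\ge1$.

Run independent walks from all vertices of $S$, and declare each one immortal
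independently with probability $1/2$. Remove a mortal walk when it meets an
immortal one. Given that its path is typical, a walk is removed by time $t$
with probability at least $(1-e^{-1/2})/2>1/6$. The expected number removed
is thus at least $k/12$. So at least $k/24$ are removed with probability at
least $1/24$.

The coalescing system loses at least as many particles. Indeed, let each of
its particles follow a different surviving walk. When that walk is removed,
let the particle follow the immortal walk that removed it. Particles at the
same vertex merge and follow one surviving walk.

Consequently, for $k\ge256$, the expected time to pass from at most $k$
particles to at most $23k/24$ is at most $Ch/k$. Summing a geometric series
proves the lemma for $k\ge256$. Each remaining merger takes expected time at
most $\tmeet\le h$.
\end{proof}

Take independent stationary walks $X^1,X^2,\dots$, with pairwise first
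meeting times $\tau_{ij}$. Put
\begin{equation}\label{eq:removal}
 S_1=\infty,\qquad S_j=\min\{\tau_{ij}:i<j,\ \tau_{ij}<S_i\},\qquad
 T^{(k)}=\max_{2\le j\le k}S_j .
\end{equation}
Thus $S_j$ is the removal time of particle $j$, and $T^{(k)}$ is the
coalescence time of $k$ stationary particles. The graphical construction
couples it with $\coal$ so that $T^{(k)}\le\coal$.

\begin{lemma}[Approximation by a finite sample]\label{lem:sample}
As $k\to\infty$, $(\E\coal-\E T^{(k)})/h\to0$ uniformly over all graphs.
\end{lemma}

\begin{proof}
Let $W_t$ be the largest $\pi$-mass of an opinion in the voter model at time
$t$, and let $0<\delta<1$. By duality, $\Pbb(T^{(k)}\le t)$ is the
probability that $k$ stationary samples agree at time $t$. Hence
\[
 \Pbb(T^{(k)}\le t)\le\E W_t^{k-1}\le\Pbb(W_t\ge1-\delta)+(1-\delta)^{k-1}.
\]
Suppose that $W_t\ge1-\delta$, and fix $\eta>0$. There is consensus at time
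$t+2\eta h$ unless some dual particle, run back for time $2\eta h$, ends in a
given set of $\pi$-mass at most $\delta$. By Lemma~\ref{lem:partial}, more
than $j$ dual particles remain after time $\eta h$ with probability at most
$C/(j\eta)$. By \eqref{eq:heat}, each remaining particle ends in that set
with probability at most $\delta(1+1/\eta)$. Therefore
\[
 \Pbb(\coal>t+2\eta h)\le\Pbb(T^{(k)}>t)+(1-\delta)^{k-1}
 +\frac C{j\eta}+j\delta(1+1/\eta).
\]
The last three terms become arbitrarily small when we choose $j$, then
$\delta$, then $k$. By Lemma~\ref{lem:partial} with $k=1$ and the Markov
property, $\coal/h$ has exponential tails with absolute constants. Integrate
over $t$ and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:voter}\textup{(i)}]
It suffices to consider a deterministic sequence of graphs satisfying (S1)
and (S3), and to find the limit of $\coal/M$. Put $t=MN^{-1/2}$ and
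$t'=MN^{-3/4}$. By \eqref{eq:exponential}, two stationary walks meet by time
$t$ with probability $a\sim N^{-1/2}$, and by time $t'$ with probability
$O(N^{-3/4})$. By (S3), $\tv(t')$ decays faster than every power of $N$.

In the graphical construction, let $W$ be the $\pi$-mass of the starting
vertices whose particles have merged with the particle from $x$ by time $t$.
Two samples from this set have merged with each other, so
\[
 \Pbb_{x,\pi}(\meet\le t)=\E W\le(\E W^2)^{1/2}\le a^{1/2}.
\]
At time $\tau_{12}$ the walk $X^3$ is stationary and independent of
$(X^1,X^2)$. The strong Markov property and symmetry give
$\Pbb(\tau_{12}\le t,\tau_{13}\le t)\le2a^{3/2}$. Disjoint pairs are
independent. So any two distinct pairs both meet by time $t$ with probability
at most $2a^{3/2}$.

Let $k_0=\lceil(\log N)^2\rceil$ and $2\le j\le k_0$. By Bonferroni's
inequality, from any configuration of $j$ particles a merger occurs by time
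$t'+t$ with probability at least
\[
 \binom j2a-j^4a^{3/2}-j\tv(t')=(1-o(1))\binom j2a,
\]
uniformly in $j$. The expected waiting time for it is at most
$(1+o(1))M/\binom j2$. By Lemma~\ref{lem:partial} and (S3),
$\E C_{k_0}=o(n)$. Summing over $j$ gives
\begin{equation}\label{eq:coal-upper}
 \E\coal\le(2+o(1))M .
\end{equation}

Now fix $k$; for this step see also \cite{ccc}. Divide time into periods,
each a gap of length $t'$ followed by a window of length $t$. Consider
$O(N^{1/2})$ periods. With probability $1-o(1)$, no pair among
$X^1,\dots,X^k$ meets in a gap. The paths in the different windows can be
coupled with independent stationary paths, with error $o(1)$. In one window a
given pair meets with probability $a$, and two distinct pairs meet with
probability $o(a)$. It follows that the variables $\tau_{ij}/M$, $i<j\le k$,
converge jointly to independent exponential variables of mean one. By
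\eqref{eq:removal} and lack of memory, $T^{(k)}/M$ converges in law to
$\sum_{j=2}^kE_j/\binom j2$, whose mean is $2-2/k$.

Fatou's lemma and \eqref{eq:coal-upper} give
$\limsup\E[\coal-T^{(k)}]/M\le2/k$. Since $\coal\ge T^{(k)}$, letting
$k\to\infty$ gives the limit law of $\coal/M$ and shows that
$\E\coal/M\to2$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:voter}\textup{(ii)}]
Use the coupling from the proof of \eqref{eq:critical}. Every subsequence has
a further subsequence along which $M/n\to\Theta_A$ almost surely. Fix such a
realization, and couple $k$ independent stationary walks so that their
rescaled paths converge almost surely. Let $\tau^\infty_{ij}$ be the meeting
times of the limiting diffusions. As before,
$\liminf\tau_{ij}/n\ge\tau_{ij}^\infty$. The means converge, so
$\tau_{ij}/n\to\tau_{ij}^\infty$ in $L^1$.

The map \eqref{eq:removal} is continuous at every array in which
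$\tau_{i'i}\ne\tau_{ij}$ for all $i'<i<j$. The limiting array has this
property almost surely. Indeed, diffusion $j$ is independent of diffusions
$i'$ and $i$, and its position at time $\tau^\infty_{i'i}$ has a nonatomic
law. Hence $T^{(k)}/n$ converges in probability to the corresponding time for
$k$ diffusions. It also converges in mean, since
$T^{(k)}\le\sum_{j=2}^k\tau_{1j}$. The limiting times increase to $T_A$ as
$k\to\infty$. Since $h/n$ is bounded along the fixed realization,
Lemma~\ref{lem:sample} allows us to interchange the limits in $k$ and $n$.
\end{proof}

\end{document}
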